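\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{pb}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathsf X}
\newcommand{\un}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Bochner-Riesz means on quantum tori]{Bochner-Riesz means on quantum tori beyond the Stein-Tomas exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Bochner-Riesz means on quantum tori of dimension $d\ge3$. For $2+\frac{4(d+2)}{d^2+d-1}\le p<\infty$ we prove that the noncommutative maximal inequality holds in $L_p$ if and only if the order exceeds $d(\frac12-\frac1p)-\frac12$. This range of $p$ is strictly larger than the Stein-Tomas range. For every $2<p<\infty$ we lower the order required by the theorem of Chen, Xu and Yin, and by duality we do the same for mean convergence when $1<p<2$. The proof rests on an operator-valued form of Wolff's Kakeya inequality and on a stopping time argument which turns local estimates into global ones.
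\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A recurring question in noncommutative harmonic analysis is how much of the classical theory survives when functions are replaced by operators. On quantum tori this question was first treated systematically by Chen, Xu and Yin \cite{CXY}. For summation methods with integrable kernels their answer is satisfactory. Much less is known about Bochner-Riesz means below the critical index, whose classical theory depends on the geometry of points and tubes. The purpose of this paper is to make part of that geometry available for operators in dimensions $d\ge3$.

Let $\theta$ be a real skew-symmetric $d\times d$ matrix. The quantum torus $\T^d_\theta$ is the von Neumann algebra generated by unitaries $U_1,\dots,U_d$ with $U_kU_j=e^{2\pi i\theta_{kj}}U_jU_k$, equipped with its canonical trace. The Bochner-Riesz means of order $\alpha>0$ are
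$$B_R^\alpha[x]=\sum_{n\in\Z^d}\Big(1-\frac{|n|^2}{R^2}\Big)_+^\alpha\hat x(n)U^n,\qquad R>0.$$
Put $u=|\frac12-\frac1p|$. Theorem 6.2 of \cite{CXY}, the analogue of a theorem of Stein, gives the maximal inequality and the mean convergence of these means in $L_p(\T^d_\theta)$ when $\alpha>(d-1)u$. The expected condition, for mean convergence and for the maximal inequality with $p\ge2$, is $\alpha>\max\{0,du-\frac12\}$.

In dimension two, Lai \cite{Lai1} proved mean convergence in the full expected range, and Lai and Liu \cite{LL} obtained row and column bounds for Stein's square function in Carbery's range. Both proofs are planar $L_4$ arguments, and higher dimensions are left open in \cite{Lai1}. At the critical index, weak type $(1,1)$ is known in all dimensions \cite{Lai2,HWWX}. For $d\ge3$ and $1<p<\infty$ we know of no published improvement of the condition $\alpha>(d-1)u$. The scalar theory goes much further; see \cite{Fef,Chr,Lee,BG} and the recent preprint \cite{OAI}. It does not transfer formally, since a bounded Fourier multiplier need not be completely bounded \cite{Pis}.

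\medskip

Throughout the paper $d\ge3$, and we set
\begin{equation}\label{exponents}
\begin{gathered}
q=\frac{2(d+2)}d,\qquad p_d=2+\frac{4(d+2)}{d^2+d-1},\\
\alpha_d(p)=\max\Big\{\frac{2d-3}4\,u,\ \ \frac{(3d^2+d-3)u-d}{4(d+1)},\ \ du-\frac12\Big\}.
\end{gathered}
\end{equation}
For $p\ge2$ the three terms give the maximum on $[2,q]$, $[q,p_d]$ and $[p_d,\infty)$ respectively. One has
$$p_d<\frac{2(d+1)}{d-1},\qquad \alpha_d(p)<(d-1)u\quad(2<p<\infty).$$
Our results are the following.
\begin{enumerate}[{\rm i)}]
\item {\it Bochner-Riesz means} (Theorem \ref{main}). If $2\le p<\infty$ and $\alpha>\alpha_d(p)$, then
$$\big\|{\sup_{R>0}}^+B_R^\alpha[x]\big\|_p\lesssim\|x\|_p,$$
and the means converge in $L_p$ and in $L_{p'}$. For $p\ge p_d$ the condition on $\alpha$ is also necessary, for every $\theta$. When $d=3$ the sharp range is $p\ge42/11$; for instance, at $p=4$ the condition $\alpha>1/2$ becomes $\alpha>1/4$.
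\item {\it Oscillatory integrals} (Theorem \ref{osc}). We prove $L_p$ estimates for the phase $t|x-y|$ acting on operator-valued functions. Up to an arbitrarily small power, they have the optimal decay for $p\ge p_d$.
\item {\it A Kakeya inequality} (Theorem \ref{kakeya}). We extend Wolff's inequality, in its dual form, to tubes carrying positive operators.
\end{enumerate}
We do not reach the full expected range, and we do not improve the maximal inequality for $p<2$.

\medskip

The plan of the proof is Bourgain's \cite{Bou}: an estimate of Stein-Tomas type on small cubes and a Kakeya inequality give a local estimate, which is then made global. The number $p_d$ is the exponent this plan yields for the scalar restriction problem with Wolff's inequality \cite{Wol}; see also \cite{TVV}. Two steps have no direct meaning for operators. First, one cannot select a single tube in each direction. A direction now carries a partition of unity by positive operators, and different partitions do not commute. Second, one cannot discard a set of bad points. We deal with the first difficulty by a trace inequality that replaces the counting of tubes in a hairbrush, and with the second by a stopping time in the style of Cuculescu \cite{Cuc}.

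Several other ideas are borrowed. The planar estimate inside the hairbrush is a form of C\'ordoba's \cite{Cor}; a noncommutative planar Kakeya inequality is in \cite{Lai1}. The way we separate points along a tube follows \cite{Wol,Sog}, the reduction to transversal directions follows \cite{TVV,BG}, and the projective change of variables is that of \cite{Tao}. Lemma \ref{ST} is Tomas' argument combined with interpolation as in \cite{Pis}, and is close in spirit to \cite{FS}. Related restriction theorems are proved in \cite{HLW} for quantum Euclidean spaces, and in \cite{SS1,SS2} for Schatten-valued and Banach-valued functions with Gaussian norms. We do not use them, and we claim no priority for that lemma.

\medskip

Section \ref{pre} fixes notation and records the transference we need. Section \ref{kak} contains the Kakeya inequality and Section \ref{oscsec} the oscillatory integral estimates. In Section \ref{BR} we return to quantum tori and prove the main theorem.

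\section{Preliminaries}\label{pre}

\subsection{Noncommutative $L_p$ spaces}

Let $\M$ be a von Neumann algebra with separable predual and a normal faithful finite trace $\tau$. No constant below depends on $(\M,\tau)$. For a measurable subset $\Omega$ of a Euclidean space, we view elements of $L_\infty(\Omega)\overline\otimes\M$ as $\M$-valued functions. We write $\nu=\int\otimes\tau$ for the trace, $\|\cdot\|_p$ for the associated norms, and $\la F,H\ra=\nu(H^*F)$. The distribution function $D(F,\mu)=\nu(\un_{(\mu,\infty)}(|F|))$ satisfies
\begin{equation}\label{dist}
D(F+G,\mu+\mu')\le D(F,\mu)+D(G,\mu'),\qquad \mu,\mu'\ge0.
\end{equation}
Moreover $V^*V$ and $VV^*$ have the same distribution function, and $D(F,0)$ is the trace of either support of $F$. See \cite{PX} for these facts and for the real interpolation of $L_p$ spaces.

Suppose that a linear map $T$ satisfies
\begin{equation}\label{restricted}
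\|Tf\|_p\le A\|f\|_2^{2/p}\|f\|_\infty^{1-2/p}
\end{equation}
for two exponents $p=p_0,p_1$ with $2<p_0<p_1<\infty$. Then $T$ maps $(L_2,L_\infty)_{1-2/p_i,1}$ to $L_{p_i}$. By reiteration, $\|Tf\|_p\lesssim A\|f\|_p$ for $p_0<p<p_1$.

We write $\|\sup^+_Rx_R\|_p$ for the norm of $L_p(\M;\ell_\infty)$. For selfadjoint $x_R$ it is the infimum of $\|a\|_p$ over all $a\ge0$ such that $\pm x_R\le a$ for every $R$; see \cite[Remark 4.1]{CXY}.

\subsection{Quantum tori}

Put $U^n=U_1^{n_1}\cdots U_d^{n_d}$. The trace of $\T^d_\theta$ is determined by $\tau(U^n)=\delta_{n,0}$, and $\hat x(n)=\tau((U^n)^*x)$. The formula $\pi_y(U^n)=e^{2\pi iy\cdot n}U^n$ defines a trace preserving action of $\R^d$. For $k\in L_1(\R^d)$ let
$$k*x=\int k(y)\pi_{-y}(x)\,dy,\qquad k_R(y)=R^dk(Ry).$$
Thus $k*x$ has Fourier coefficients $\hat k(n)\hat x(n)$, where $\hat k(\xi)=\int k(y)e^{-2\pi iy\cdot\xi}dy$.

\subsection{Transference}

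\begin{lem}\label{transfer}
Let $1<p<\infty$.
\begin{enumerate}[{\rm i)}]
\item Let $k^t$, $1\le t\le2$, be uniformly bounded kernels supported in a common ball. Suppose that $\int_1^2\|k^t*f\|_p^p\,dt\le A^p\|f\|_p^p$ for all $f\in L_p(\R^d;L_p(\T^d_\theta))$. Then for all $R>0$ and $x\in L_p(\T^d_\theta)$,
$$\int_1^2\|(k^t)_R*x\|_p^p\,dt\le A^p\|x\|_p^p.$$
\item For positive $x\in L_p(\T^d_\theta)$ there is $a\ge0$ with $\|a\|_p\lesssim\|x\|_p$ such that $\pm k_R*x\le a$ for all $R>0$ and all real $k$ with $|k(y)|\le(1+|y|)^{-d-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The hypothesis of i) is invariant under dilations, so take $R=1$. Apply it to $f(y)=\un_{|y|\le N}\pi_y(x)$. We have $k^t*f(y)=\pi_y(k^t*x)$ for $|y|\le N-C$, and it remains to divide by $N^d$ and let $N\to\infty$. In ii), $|k|$ is at most a constant times the Poisson kernel of $\R^d$. So the claim follows from the $L_p$ maximal inequality for the circular Poisson means \cite[Theorem 4.2]{CXY}.
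\end{proof}

\section{A Kakeya inequality}\label{kak}

In this section $m=d-1$, $s=q/2=(d+2)/d$ and $L=\log(2+1/\delta)$. A $\delta$-tube with direction $\omega_T\in[0,1]^m$ is a set
$$T=\{(x,t)\in\R^m\times[0,1]:\ |x-b_T-t\omega_T|\le\delta\}.$$

\begin{thm}\label{kakeya}
Let $0<\delta\le1$. Consider finitely many $\delta$-tubes whose directions lie in a $\delta$-separated set, several tubes being allowed to share a direction. Let $g_T\in\M_+$ satisfy $\sum_{\omega_T=\omega}g_T\le1$ for every $\omega$. Then
$$\Big\|\sum_Tg_T\un_T\Big\|_s^s\le C_d\,L^2\,\delta^{d-m(s-1)}\sum_T\tau(g_T).$$
\end{thm}

It is convenient to replace tubes by lines. We call a measurable function $g:[0,1]^m\times\R^m\to\M_+$ a {\it $\delta$-density} if, for every $\omega$ and every line $\Lambda\subset\R^m$,
\begin{equation}\label{density}
g\le1,\qquad\int_\Lambda g(\omega,\cdot)\le\delta,\qquad\int_{\R^m}g(\omega,b)\,db\le\delta^m.
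\end{equation}
Define
$$\X g(x,t)=\int_{[0,1]^m}g(\omega,x-t\omega)\,d\omega,\qquad (x,t)\in\R^m\times[0,1].$$
Then $0\le\X g\le1$ and $\|\X g\|_1=\|g\|_1<\infty$. The following lemma takes the place of the hairbrush argument.

\begin{lem}\label{brush}
Let $\delta\le1$. Let $g_1,g_2$ be $\delta$-densities whose supports in $\omega$ are at distance at least $\sigma>0$. Let $P$ be a projection-valued function with $\mu P\le\X g_1$, where $\mu>0$. Then
$$\nu(P\,\X g_2)^{d+1}\le C_{d,\sigma}\,L\,(\delta\|g_2\|_1)^d\,\frac{\nu(P)}\mu.$$
\end{lem}

\begin{proof}
Write $\nu(P\,\X g_2)=\ell\|g_2\|_1$. We may assume $0<\ell\le1$, and we put $\rho=\ell/4$. Fix a smooth function $0\le\varphi\le1$ which vanishes on $[-\frac12,\frac12]$ and equals $1$ outside $[-1,1]$. For a line $(\omega,b)$ let
$$P_t=P(b+t\omega,t),\qquad A=\int_0^1P_{t'}\,dt',\qquad A_t=\int_0^1\varphi\Big(\frac{t'-t}\rho\Big)P_{t'}\,dt'.$$
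We estimate from both sides the quantity
$$J=\iint\int_0^1\big\|P_tA_t\,g_2(\omega,b)^{1/2}\big\|_2^2\,dt\,db\,d\omega.$$

\smallskip\noindent{\it Step 1: the lower bound.} The functional $\psi\mapsto\iint\tau(g_2\psi(A))$ is a positive measure on $[0,1]$ with mass $\|g_2\|_1$ and mean $\ell$. By Jensen's inequality,
$$\iiint\|P_tAg_2^{1/2}\|_2^2=\iint\tau(g_2A^3)\ge\ell^3\|g_2\|_1.$$
The operators $N_t=A-A_t$ satisfy $0\le N_t\le2\rho$ and $\int_0^1N_t\,dt\le2\rho A$. Hence
$$\iiint\|P_tN_tg_2^{1/2}\|_2^2\le\iiint\tau(g_2N_t^2)\le4\rho^2\ell\|g_2\|_1=\tfrac14\ell^3\|g_2\|_1.$$
The triangle inequality gives $J\ge\frac14\ell^3\|g_2\|_1$.

\smallskip\noindent{\it Step 2: the upper bound.} Insert $\mu P_t\le\int g_1(\omega_1,b+t\omega-t\omega_1)\,d\omega_1$ and change variables from $b$ to $b_1=b+t(\omega-\omega_1)$. This gives
\begin{equation}\label{stem}
\mu J\le\iint J_1\,db_1\,d\omega_1,\qquad
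J_1=\int\!\!\int_0^1\big\|h_\omega(t)^{1/2}A_t\,g_1(\omega_1,b_1)^{1/2}\big\|_2^2\,dt\,d\omega.
\end{equation}
Here $h_\omega(t)=g_2(\omega,b_1+t(\omega_1-\omega))$, and $A_t$ refers to the line $(\omega,b_1+t(\omega_1-\omega))$.

Fix $(\omega_1,b_1)$ with $g_1(\omega_1,b_1)\ne0$. Only $|\omega-\omega_1|\ge\sigma$ contributes, so \eqref{density} gives $h_\omega\le1$ and $\int_0^1h_\omega\le\delta/\sigma$. We claim that for every $G:\R\to L_2(\M)$,
\begin{equation}\label{traceineq}
\int_0^1\|h_\omega(t)^{1/2}G(t)\|_2^2\,dt\lesssim_\sigma L\delta\int(1+|\xi|)\|\hat G(\xi)\|_2^2\,d\xi.
\end{equation}
For the part of $G$ with frequencies $|\xi|>1/\delta$, use $h_\omega\le1$ and Plancherel's theorem. For the remaining part, Cauchy-Schwarz bounds the integrand on the left by $CL\int(1+|\xi|)\|h_\omega(t)^{1/2}\hat G(\xi)\|_2^2\,d\xi$, and we then integrate in $t$. This proves \eqref{traceineq}.

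Let
$$F(x,t)=P(b_1+t\omega_1+x,t)\,g_1(\omega_1,b_1)^{1/2}\qquad(|x|\le\sqrt m,\ 0\le t\le1),$$
and $F=0$ elsewhere. Write $\omega-\omega_1=e/w$ with $e\in S^{m-1}$ and $w\in I=[m^{-1/2},\sigma^{-1}]$, so that $d\omega\approx_\sigma dw\,de$. For $0\le t\le1$ we have
$$A_t\,g_1(\omega_1,b_1)^{1/2}=w\,G_{e,w}(t),\qquad G_{e,w}(t)=\int_\R\varphi(vw/\rho)F(ve,t+vw)\,dv.$$
Taking Fourier transforms in $t$, we get $\hat G_{e,w}(\xi)=H(w,w)$, where
$$H(w,c)=\int\varphi(vc/\rho)\hat F(ve,\xi)e^{2\pi i\xi vw}\,dv.$$
By the one-dimensional Sobolev inequality,
$$\|H(w,w)\|_2^2\lesssim_\sigma\int_I\big(\|H(w,c)\|_2^2+\|\partial_cH(w,c)\|_2^2\big)\,dc.$$
For $c\in I$, the function $\varphi(vc/\rho)$ and its $c$-derivative are bounded and vanish for $|v|<\sigma\rho/2$. Use Plancherel's theorem in $w$ if $|\xi|\ge1$, and Cauchy-Schwarz in $v$ if $|\xi|<1$. We obtain
$$\int_I\|\hat G_{e,w}(\xi)\|_2^2\,dw\lesssim_\sigma\frac1{1+|\xi|}\int_{|v|\ge\sigma\rho/2}\|\hat F(ve,\xi)\|_2^2\,dv.$$
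Together with \eqref{traceineq} and polar coordinates in $x$, this yields
$$J_1\lesssim_\sigma L\delta\rho^{1-m}\|F\|_2^2\le L\delta\rho^{1-m}\,\nu\big(Pg_1(\omega_1,b_1)\big).$$
Since $\iint g_1\le\delta^m$, \eqref{stem} gives $\mu J\lesssim_\sigma L\delta^d\rho^{1-m}\nu(P)$.

\smallskip
The two steps show that $\ell^{d+1}\|g_2\|_1\lesssim_\sigma L\delta^d\nu(P)/\mu$, which is the assertion.
\end{proof}

\begin{lem}\label{weak}
Every $\delta$-density $g$ satisfies $\mu^sD(\X g,\mu)\le C_dL^{1/d}\delta\|g\|_1$ for all $\mu>0$.
\end{lem}

\begin{proof}
Let $W(\delta)$ be the least constant such that $\mu^sD(\X g,\mu)\le W(\delta)\,\delta\|g\|_1$ for all $\delta$-densities and all $\mu$. Since $\X g\le1$, we have $W(\delta)\le1/\delta$. So assume $\delta\le1$, and write $W=W(\delta)$ and $\Gamma=\delta\|g\|_1$.

Divide $[0,1]^m$ into cubes of side $\sigma$, where $1/\sigma$ is a large integer. Let $g_i$ be the corresponding restrictions of $g$, and $G_i=\X g_i$. The cubes fall into $2^m$ classes, in each of which distinct cubes are at distance at least $\sigma$. Within a class, $\sum_iG_i=V^*V$ for the column $V=(G_i^{1/2})_i$. Split the matrix $VV^*=(G_i^{1/2}G_j^{1/2})_{i,j}$ into its diagonal and its off-diagonal entries. By \eqref{dist},
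\begin{equation}\label{broad}
D(\X g,\mu)\le\sum_iD(G_i,2^{-m-1}\mu)+\sum_{i,j}D(G_i^{1/2}G_j^{1/2},c_\sigma\mu),
\end{equation}
where the last sum is over pairs of cubes at distance at least $\sigma$.

If the $i$-th cube is $\omega_i+[0,\sigma]^m$, then $\tilde g(\omega,b)=g(\omega_i+\sigma\omega,\sigma b)$ is a $\delta/\sigma$-density. Also $G_i(\sigma x+t\omega_i,t)=\sigma^m\X\tilde g(x,t)$ and $\|\tilde g\|_1=\sigma^{-2m}\|g_i\|_1$. As $ms-m-1=(d-2)/d$, it follows that
\begin{equation}\label{narrow}
\sum_i\mu^sD(G_i,\mu)\le\sigma^{(d-2)/d}\,W(\delta/\sigma)\,\Gamma.
\end{equation}

Now fix a separated pair $i,j$ and a number $\kappa\ge1$. Let
$$E_i=\un_{[0,\kappa\mu]}(G_i),\qquad E_j=\un_{[0,\kappa\mu]}(G_j),\qquad P=\un_{(\mu/4\kappa,\infty)}(G_i),$$
and $Y=E_iG_i^{1/2}G_j^{1/2}E_j$. Then
\begin{gather*}
D(G_i^{1/2}G_j^{1/2}-Y,0)\le\nu(E_i^\perp)+\nu(E_j^\perp)\le2(\kappa\mu)^{-s}W\Gamma,\\
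\|P^\perp Y\|_\infty\le\mu/2,\qquad\|PY\|_2^2\le\kappa\mu\,\nu(PG_j).
\end{gather*}
We have $(\mu/4\kappa)P\le G_i$ and $\nu(P)\le(\mu/4\kappa)^{-s}W\Gamma$. Since $(s+1)/(d+1)=s-1$, Lemma \ref{brush} gives
$$\nu(PG_j)\le C_{\sigma,\kappa}(LW)^{1/(d+1)}\mu^{1-s}\Gamma.$$
By \eqref{dist} and Chebyshev's inequality,
$$\mu^sD(G_i^{1/2}G_j^{1/2},\mu)\le\big(2\kappa^{-s}W+C_{\sigma,\kappa}(LW)^{1/(d+1)}\big)\Gamma.$$
Combining this with \eqref{broad} and \eqref{narrow}, we arrive at
$$W\le C_d\,\sigma^{(d-2)/d}W(\delta/\sigma)+C_\sigma\kappa^{-s}W+C_{\sigma,\kappa}(LW)^{1/(d+1)}.$$
Choose $\sigma$, and then $\kappa$, so that the first two coefficients are at most $1/4$. By Young's inequality the last term is at most $W/4+CL^{1/d}$. Thus $W(\delta)\le\frac12W(\delta/\sigma)+CL^{1/d}$, and iteration finishes the proof.
\end{proof}

\noindent{\it Proof of Theorem \ref{kakeya}.} For a small constant $c=c_d$, the function
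$$g(\omega,b)=c\sum_Tg_T\,\un_{\{|\omega-\omega_T|\le\delta/3,\ |b-b_T|\le2\delta\}}$$
is a $\delta$-density. It satisfies $\X g\gtrsim\delta^m\sum g_T\un_T$ and $\|g\|_1\lesssim\delta^{2m}\sum\tau(g_T)$. In the formula $\|\X g\|_s^s=s\int_0^1\mu^{s-1}D(\X g,\mu)\,d\mu$, use Lemma \ref{weak} for $\mu>\delta^d$ and $D(\X g,\mu)\le\|g\|_1/\mu$ for $\mu\le\delta^d$. We get $\|\X g\|_s^s\lesssim L^2\delta\|g\|_1$. The theorem follows because $1+2m-ms=d-m(s-1)$. \hfill$\Box$

\section{Oscillatory integrals}\label{oscsec}

For $p\ge2$ let $\gamma(p)=\alpha_d(p)-(du-\frac12)$. This function is affine in $1/p$ on $[2,q]$ and on $[q,p_d]$, with
$$\gamma(2)=\frac12,\qquad\gamma(q)=\frac1{4(d+2)},\qquad\gamma(p)=0\quad(p\ge p_d).$$

\begin{thm}\label{osc}
Let $a(y,t)$ be a smooth scalar function supported in $\{\frac18\le|y|\le4\}\times[\frac12,3]$, and let
$$S_\lambda f(x,t)=\int_{\R^d}e^{\pm i\lambda t|x-y|}a(x-y,t)f(y)\,dy,\qquad\lambda\ge1.$$
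Then for $2\le p<\infty$ and $\e>0$,
$$\|S_\lambda f\|_{L_p(\R^{d+1};L_p(\M))}\le C\lambda^{\gamma(p)-(d+1)/p+\e}\|f\|_{L_p(\R^d;L_p(\M))}.$$
The constant depends only on $d,p,\e$ and bounds for finitely many derivatives of $a$.
\end{thm}

We begin with some reductions. By taking adjoints we may choose the sign $+$. The kernel vanishes for $|x-y|>4$, so it suffices to consider $x$ in a unit cube. Use a partition of unity, followed by a translation and a rotation. We are left with an amplitude $a(x,t,y)$ supported where
$$|(x,t)-(0,t_0)|\le c,\qquad|y-y_0|\le c.$$
Here $y_0=-|y_0|e_d$, both $|y_0|$ and $t_0$ are comparable to $1$, and $c$ is a small constant depending on $d$. Put
$$z=\lambda(x,t),\qquad\Phi(z,y)=\lambda t|x-y|,\qquad Tf(z)=\int e^{i\Phi(z,y)}a(z/\lambda,y)f(y)\,dy.$$
We must show that $\|Tf\|_p\lesssim\lambda^{\gamma(p)+\e}\|f\|_p$. The function $Tf$ is supported in the ball $Z=\{|z/\lambda-(0,t_0)|\le c\}$.

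Below, all cubes in the $z$ variable are dyadic, and $\rho,r,R\ge1$ are powers of two. For cubes of equal side, $B\sim B'$ means that their closures meet. Let $K$ be the kernel of $TT^*$. Let $K^{(\rho)}$ be its restriction to the union of the sets $B\times B'$, where $B\sim B'$ have side $\rho$. Put $K_1=K^{(1)}$ and $K_\rho=K^{(\rho)}-K^{(\rho/2)}$ for $\rho\ge2$. We denote kernels and operators by the same letters.

\begin{lem}\label{tomas}
Let $h,\tilde h$ be bounded $\M$-valued functions of compact support.
\begin{enumerate}[{\rm i)}]
\item $\|Tf\|_{L_2(B)}\lesssim\rho^{1/2}\|f\|_2$ for every cube $B$ of side $\rho$. Moreover
$$|\la K^{(\rho)}h,\tilde h\ra|+|\la K_\rho h,\tilde h\ra|\lesssim\rho\|h\|_2\|\tilde h\|_2.$$
\item Suppose that $h=vw$ and $\tilde h=\tilde v\tilde w$. Put $v_B=\int_Bvv^*$ and $w_B=\int_Bw^*w$, and define $\tilde v_B,\tilde w_B$ likewise. Then, summing over cubes of side $\rho$,
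$$|\la K_\rho h,\tilde h\ra|\lesssim\rho^{-\frac{d-1}2}\Big(\sum_{B\sim B'}\tau(v_B\tilde v_{B'})\Big)^{1/2}\Big(\sum_{B\sim B'}\tau(w_B\tilde w_{B'})\Big)^{1/2}.$$
\end{enumerate}
\end{lem}

\begin{proof}
Write $x=(x',x_d)$. For fixed $x_d$, the map
$$(x',t)\mapsto\nabla_y(t|x-y|)=-t\,\frac{x-y}{|x-y|}$$
has invertible differential on the support of $a$. By H\"ormander's $L_2$ theorem \cite[Chapter IX, \S1.1]{St}, $T$ is bounded uniformly in $\lambda$ from $L_2$ to $L_2$ of each hyperplane $z_d=\text{const}$. This remains true for functions with values in the Hilbert space $L_2(\M)$. Integration in $z_d$ gives the first claim of i). The second follows from
$$\la K^{(\rho)}h,\tilde h\ra=\sum_{B\sim B'}\la T^*(\un_Bh),T^*(\un_{B'}\tilde h)\ra.$$

For ii) we use the standard estimate
\begin{equation}\label{decay}
|K(z,\tilde z)|\lesssim(1+|z-\tilde z|)^{-(d-1)/2}.
\end{equation}
To check it, let $(\dot x,\dot t)$ be the unit vector in the direction of $z-\tilde z$. The phase $\Phi(z,y)-\Phi(\tilde z,y)$ is $|z-\tilde z|$ times a function which, with its derivatives, is within $O(c)$ of $-t_0\,\dot x\cdot y/|y|+\dot t|y|$. The gradient of the latter at $y_0$ is $-(t_0\dot x'/|y_0|,\dot t)$. If this is not small, we integrate by parts. Otherwise $|\dot x_d|$ is close to $1$, and the Hessian in $y'$ is close to $\pm t_0|y_0|^{-2}I$. Stationary phase in these $d-1$ variables then gives \eqref{decay}.

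It follows that $|K_\rho|\lesssim\rho^{-(d-1)/2}$. By the trace property,
$$|\tau(\tilde h(\tilde z)^*h(z))|\le\|\tilde v(\tilde z)^*v(z)\|_2\,\|w(z)\tilde w(\tilde z)^*\|_2.$$
The squares of the two factors have integrals $\tau(v_B\tilde v_{B'})$ and $\tau(w_B\tilde w_{B'})$ over $B\times B'$. So ii) follows from Cauchy-Schwarz.
\end{proof}

The next lemma is a local inequality of Stein-Tomas type. Recall that $s=q/2$.

\begin{lem}\label{ST}
For every cube $Q$ of side $r$ and every bounded $f$ of compact support,
$$\|Tf\|_{L_q(Q)}\lesssim r^{\frac1{2(d+2)}}\Big\|\int(f^*f+ff^*)\,dy\Big\|_{L_s(\M)}^{1/2}.$$
\end{lem}

\begin{proof}
Let $h$ be bounded and supported in $Q$, with $\|h\|_{q'}\le1$ and polar decomposition $h=\iota|h|$. The operators
$$b_1=\frac1{\tau(1)}+\int|h^*|^{q'}dz,\qquad b_2=\frac1{\tau(1)}+\int|h|^{q'}dz$$
are invertible and have trace at most $2$. For $0\le\operatorname{Re}\zeta\le1$ put
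$$h_\zeta=b_1^{-\zeta/4}\,\iota|h|^{q'(1+\zeta)/2}\,b_2^{-\zeta/4}.$$
If $\operatorname{Re}\zeta=0$, then $\|h_\zeta\|_2\le1$. If $\operatorname{Re}\zeta=1$, then $h_\zeta=vw$ with $v=b_1^{-\zeta/4}\iota|h|^{q'/2}$ and $w=|h|^{q'\zeta/2}b_2^{-\zeta/4}$. These factors satisfy $\int vv^*\le b_1^{1/2}$ and $\int w^*w\le b_2^{1/2}$.

By Lemma \ref{tomas}, the bounded analytic function $\la K_\rho h_\zeta,h_{\bar\zeta}\ra$ is $O(\rho)$ on the first line and $O(\rho^{-(d-1)/2})$ on the second. At $\vartheta=1-2/q=2/(d+2)$ it is therefore $O(\rho^{1/(d+2)})$. Summing over $\rho\le r$ gives $\|T^*h_\vartheta\|_2^2\lesssim r^{1/(d+2)}$.

Since $h=b_1^{\vartheta/4}h_\vartheta b_2^{\vartheta/4}$, we have $\la Tf,h\ra=\la b_1^{\vartheta/4}fb_2^{\vartheta/4},T^*h_\vartheta\ra$. Finally, by Cauchy-Schwarz,
$$\|b_1^{\vartheta/4}fb_2^{\vartheta/4}\|_2^2\le\tau\Big(b_1^\vartheta\int ff^*\Big)^{1/2}\tau\Big(b_2^\vartheta\int f^*f\Big)^{1/2}.$$
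H\"older's inequality with $\vartheta+1/s=1$, followed by duality, completes the proof.
\end{proof}

We now combine this with Theorem \ref{kakeya}. The result halves the exponent of the loss.

\begin{lem}\label{local}
Let $B$ be a cube of side $R\le2\lambda$, and let $\|f\|_\infty\le1$. Then for every $\e>0$,
$$\|Tf\|_{L_q(B)}\lesssim_\e R^{\gamma(q)+\e}\|f\|_2^{2/q}.$$
\end{lem}

\begin{proof}
For bounded $R$ this follows from $\|Tf\|_\infty\lesssim1$ and Lemma \ref{tomas} i). So let $R$ be large and $\e$ small. We may assume that $f$ is supported in $|y-y_0|\le c$ and that $B$ contains a point $z_B=\lambda(x_B,t_B)$ of $Z$. Choose $r$ with $R\le r^2\le2R$. Let $Q$ run over the cubes of side $r$ in $B$ which meet $Z$, and let $z_Q$ be the center of $Q$.

\smallskip\noindent{\it Step 1: wave packets.} Take $\chi\in C_c^\infty((-1,1)^d)$ with $0\le\chi\le1$ and $\sum_{n\in\Z^d}\chi(y-n)^2=1$. For $\eta\in r^{-1}\Z^d$ let $\chi_\eta(y)=\chi(r(y-\eta))$. Only the $O(r^d)$ points $\eta$ whose $\chi_\eta$ meets the ball $|y-y_0|\le c$ matter. On $\eta+(-\frac1r,\frac1r)^d$, expand
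$$\chi_\eta(y)\,e^{i\Phi(z_B,y)}f(y)=\sum_{\xi\in\pi r\Z^d}c_{\eta,\xi}\,e^{-i\xi\cdot y}.$$
Put $g_{\eta,\xi}=\frac12(c_{\eta,\xi}^*c_{\eta,\xi}+c_{\eta,\xi}c_{\eta,\xi}^*)$. Parseval's identity gives
\begin{equation}\label{parseval}
\sum_\xi g_{\eta,\xi}\le1,\qquad\sum_{\eta,\xi}\tau(g_{\eta,\xi})=(r/2)^d\|f\|_2^2.
\end{equation}

Let $\Psi(z,y)=\Phi(z,y)-\Phi(z_B,y)$. Then $Tf=\sum k_{\eta,\xi}\,c_{\eta,\xi}$, where
$$k_{\eta,\xi}(z)=\int e^{i\Psi(z,y)-i\xi\cdot y}\chi_\eta(y)a(z/\lambda,y)\,dy.$$
For $z\in B\cap Z$ all $y$-derivatives of $\Psi$ are $O(r^2)$. Rescaling $y$ by $r$ and integrating by parts, we get for every $N$
$$|k_{\eta,\xi}(z)|\lesssim_Nr^{-d}\big(1+|\xi-\nabla_y\Psi(z,\eta)|/r\big)^{-N}.$$
Define
\begin{gather*}
W(Q)=\{(\eta,\xi):\ |\xi-\nabla_y\Psi(z_Q,\eta)|\le rR^\e\},\\
f_Q(y)=e^{-i\Phi(z_B,y)}\sum_{(\eta,\xi)\in W(Q)}c_{\eta,\xi}\,\chi_\eta(y)e^{-i\xi\cdot y}.
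\end{gather*}
The gradient $\nabla_y\Psi$ is $O(1)$-Lipschitz in $z$, and $\|c_{\eta,\xi}\|_q^q\le\|c_{\eta,\xi}\|_2^2\le r^d\|f\|_2^2$. Consequently $\|Tf(z)-Tf_Q(z)\|_q^q\lesssim_{N,\e}R^{-N}\|f\|_2^2$ for $z\in Q$ and every $N$.

The supports of the $\chi_\eta$ have bounded overlap. So Parseval's identity also gives
$$\int(f_Q^*f_Q+f_Qf_Q^*)\lesssim r^{-d}\sum_{W(Q)}g_{\eta,\xi}.$$
Applying Lemma \ref{ST} on each $Q$, we obtain
\begin{equation}\label{square}
\|Tf\|_{L_q(B)}^q\lesssim R^{q\gamma(q)}\sum_Q\Big\|r^{-d}\sum_{W(Q)}g_{\eta,\xi}\Big\|_s^s+\|f\|_2^2.
\end{equation}

\smallskip\noindent{\it Step 2: the tubes.} Suppose that $(\eta,\xi)$ belongs to both $W(Q)$ and $W(\tilde Q)$. If $\lambda(x,t)\in Q$ and $\lambda(\tilde x,\tilde t)\in\tilde Q$, then
$$\Big|t\,\frac{x-\eta}{|x-\eta|}-\tilde t\,\frac{\tilde x-\eta}{|\tilde x-\eta|}\Big|\lesssim\frac{rR^\e}\lambda.$$
Group the cubes $Q$ into slices according to their last coordinate interval. The inequality has two consequences. Each $(\eta,\xi)$ occurs in only $O(R^\e)$ slices. Moreover, all the points $x$ concerned lie within $O(rR^\e/\lambda)$ of a single line through $\eta$.

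Fix a slice and a value $h$ of $\eta_d$. Let $l=(x_B)_d-h$, so that $l\approx1$, and consider the projective map
$$x\mapsto\frac\lambda R\,\frac{l}{x_d-h}\,(x-x_B).$$
On the region under consideration it is $\lambda/R$ times a bi-Lipschitz map with uniform constants, and it has bounded range. A direct computation shows that it sends every line $x'=\eta'+(x_d-h)\beta$ through $\eta=(\eta',h)$ to a line with direction $((x_B'-\eta')/l,\,1)$. This direction does not depend on $\beta$, and for different $\eta'$ these directions are separated by a constant times $1/r$.

After a further affine map with bounded distortion, each $(\eta,\xi)$ thus determines a $\delta$-tube with $\delta\approx R^\e/r$, whose direction depends only on $\eta$. This tube contains the image of the $x$-projection of each $Q$ in the slice with $(\eta,\xi)\in W(Q)$. These images are disjoint and have measure comparable to $r^{-d}$. Split the directions into $O(R^{C\e})$ sets which are $\delta$-separated. By \eqref{parseval}, Theorem \ref{kakeya} applies and gives
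$$\sum_{Q\text{ in the slice}}\Big\|\sum_{W(Q),\,\eta_d=h}g_{\eta,\xi}\Big\|_s^s\lesssim R^{C\e}r^{(d-1)(s-1)}{\sum}'\tau(g_{\eta,\xi}).$$
The last sum runs over the pairs with $\eta_d=h$ which occur in the slice.

There are $O(r)$ values of $h$, so combining them by H\"older's inequality costs a factor $r^{s-1}$. Summing over the slices and using \eqref{parseval}, we find
$$\sum_Q\Big\|r^{-d}\sum_{W(Q)}g_{\eta,\xi}\Big\|_s^s\lesssim R^{C\e}r^{-ds}r^{d(s-1)}\sum_{\eta,\xi}\tau(g_{\eta,\xi})\lesssim R^{C\e}\|f\|_2^2.$$
In view of \eqref{square}, and since $\e$ is arbitrary, the lemma follows.
\end{proof}

It remains to remove the loss, at the price of increasing the exponent.

\begin{lem}\label{global}
If $p_d<p<\infty$ and $\|f\|_\infty\le1$, then $\|Tf\|_p^p\lesssim\|f\|_2^2$, uniformly in $\lambda$.
\end{lem}

\begin{proof}
We may assume that $f$ is supported in $|y-y_0|\le c$. Let
$$\beta=\frac{d+1}{2q}-\gamma(q)=\frac{d^2+d-1}{4(d+2)},\qquad\text{so that}\quad p_d=2+\frac1\beta.$$
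We claim that if $h$ is supported in $Z$, with $\|h\|_\infty\le1$ and $\|h\|_1=n$, then for every $\rho\ge1$ and small $\e>0$,
\begin{equation}\label{Kfun}
|\la Tf,h\ra|\lesssim_\e(\rho n)^{1/2}\|f\|_2+n\rho^{-\beta+\e}.
\end{equation}

Let $R_*$ be the least power of two with $R_*\ge\lambda$. Then $K=K^{(R_*)}$, so for $\rho\ge R_*$ the claim follows from Lemma \ref{tomas} i). Assume $\rho<R_*$. By the polar decomposition, $h=v^\rho w^\rho$, where $v^\rho$ and $w^\rho$ are contraction-valued and $\|v^\rho\|_2^2=\|w^\rho\|_2^2=n$.

For $R=2\rho,4\rho,\dots,R_*$ in turn, we define $v^R$ and $w^R$ as follows. Put $k_R=\rho^{d/2}R^{1/2}$. On each cube $B$ of side $R$, let
\begin{gather*}
e_B=\un_{(k_R,\infty)}\Big(\int_Bv^{R/2}(v^{R/2})^*\Big),\qquad
e_B'=\un_{(k_R,\infty)}\Big(\int_B(w^{R/2})^*w^{R/2}\Big),\\
v^R=e_B^\perp v^{R/2},\qquad w^R=w^{R/2}e_B'^{\,\perp}.
\end{gather*}
All these functions are contraction-valued and have squared $L_2$ norm at most $n$. By Chebyshev's inequality,
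$$\sum_B\big(\tau(e_B)+\tau(e_B')\big)\le2n/k_R.$$

We first estimate what is removed at scale $R$. On $B$,
$$v^{R/2}w^{R/2}-v^Rw^R=e_Bg+g'e_B',\qquad g=v^{R/2}w^{R/2},\quad g'=v^Rw^{R/2}.$$
Both $g$ and $g'$ have $L_\infty$ norm at most $1$ and $L_1$ norm at most $n$. We have $e_BTf=T(e_Bf)$ and $\|e_Bf\|_2^2\lesssim\tau(e_B)$. Hence Lemma \ref{local} and H\"older's inequality give
$$\sum_B|\la Tf,\un_Be_Bg\ra|\le\Big(\sum_B\|T(e_Bf)\|_{L_q(B)}^q\Big)^{1/q}\|g\|_{q'}\lesssim R^{\gamma(q)+\e}k_R^{-1/q}\,n.$$
The terms $g'e_B'$ are treated in the same way. Since $\gamma(q)<1/(2q)$, the sum of these bounds over $R>\rho$ is $O(n\rho^{-\beta+\e})$.

What remains is $h_*=vw$, with $v=v^{R_*}$ and $w=w^{R_*}$. On a cube $B$ of side $R>\rho$, the function $v$ is $v^R$ multiplied on the left by a contraction which is constant on $B$. Therefore $\int_Bvv^*\le k_R$, and similarly $\int_Bw^*w\le k_R$. Write $K=K^{(\rho)}+\sum_{\rho<R\le R_*}K_R$ and apply both parts of Lemma \ref{tomas}. As $d\ge3$,
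$$\|T^*h_*\|_2^2\lesssim\rho n+\sum_{R>\rho}R^{-(d-1)/2}k_R\,n\lesssim\rho n.$$
This proves \eqref{Kfun}.

Now let $Tf=\iota|Tf|$ be the polar decomposition and take $h=\iota\un_{(\mu,\infty)}(|Tf|)$. Then $n=D(Tf,\mu)$ and $\la Tf,h\ra\ge\mu n$. Since $\|Tf\|_\infty\lesssim1$, only $\mu\lesssim1$ matters. Choose $\rho$ comparable to a large multiple of $\mu^{-1/(\beta-\e)}$, so that the last term of \eqref{Kfun} is absorbed. We get
$$D(Tf,\mu)\lesssim\mu^{-2-1/(\beta-\e)}\|f\|_2^2.$$
For small $\e$ the exponent $2+1/(\beta-\e)$ is less than $p$, and integration in $\mu$ finishes the proof.
\end{proof}

\noindent{\it Proof of Theorem \ref{osc}.} The ball $Z$ is covered by $O(1)$ cubes of side $R_*$. Hence \eqref{restricted} holds with $A\lesssim\lambda^{\gamma(p)+\e}$ for $p=2$ by Lemma \ref{tomas}, for $p=q$ by Lemma \ref{local}, and for $p>p_d$ by Lemma \ref{global}. By H\"older's inequality and the form of $\gamma$, it holds for all $2\le p<\infty$. For $p=2$ this is the desired estimate. For $p>2$, apply the interpolation statement following \eqref{restricted} with $p_0$ and $p_1$ close to $p$, and use the continuity of $\gamma$. \hfill$\Box$

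\section{Bochner-Riesz means}\label{BR}

We can now prove our main result. The notation is that of \eqref{exponents}.

\begin{thm}\label{main}
Let $d\ge3$, let $\theta$ be any real skew-symmetric $d\times d$ matrix, and let $\alpha>0$.
\begin{enumerate}[{\rm i)}]
\item If $2\le p<\infty$ and $\alpha>\alpha_d(p)$, then
$$\big\|{\sup_{R>0}}^+B_R^\alpha[x]\big\|_p\le C_{d,p,\alpha}\|x\|_p,\qquad x\in L_p(\T^d_\theta).$$
\item If $1<p<\infty$ and $\alpha>\alpha_d(p)$, then $\sup_R\|B_R^\alpha\|_{L_p\to L_p}<\infty$, and $B_R^\alpha[x]\to x$ in $L_p(\T^d_\theta)$ as $R\to\infty$, for every $x\in L_p(\T^d_\theta)$.
\item If $1<p<\infty$ and $\sup_R\|B_R^\alpha\|_{L_p\to L_p}<\infty$, then $\alpha>d|\frac12-\frac1p|-\frac12$.
\end{enumerate}
In particular, for $p_d\le p<\infty$ the maximal inequality holds if and only if $\alpha>d(\frac12-\frac1p)-\frac12$.
\end{thm}

\begin{proof}
The first two steps prove i). It suffices to consider $x\ge0$.

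\smallskip\noindent{\it Step 1: decomposition of the kernel.} Let $k$ be the inverse Fourier transform of $(1-|\xi|^2)_+^\alpha$. It is a constant multiple of $|y|^{-d/2-\alpha}J_{d/2+\alpha}(2\pi|y|)$. Take a smooth real radial function $\psi$, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. Put
$$k^0=k\psi,\qquad k^j(y)=k(y)\big(\psi(2^{-j}y)-\psi(2^{1-j}y)\big)\quad(j\ge1).$$
Fix $j\ge1$ and write $\lambda=2^j$. By the asymptotics of Bessel functions,
\begin{equation}\label{kj}
k^j(y)=\lambda^{-\frac{d+1}2-\alpha}\sum_\pm e^{\pm2\pi i|y|}\,b_j^\pm(|y|/\lambda),
\end{equation}
where the $b_j^\pm$ are supported in $[\frac12,2]$ and have all derivatives bounded uniformly in $j$.

Let $\phi$ be a real radial Schwartz function such that $\hat\phi=1$ on $\frac12\le|\xi|\le4$ and $\hat\phi$ is supported in $\frac14\le|\xi|\le8$. Integration by parts in \eqref{kj} shows that every derivative of $\widehat{k^j}$ is $O(\lambda^{-N}(1+|\xi|)^{-N})$ on $\{||\xi|-1|\ge\frac12\}$, for all $N$. Hence
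\begin{equation}\label{error}
|(k^j)_t(y)-(k^j)_t*\phi(y)|\lesssim\lambda^{-1}(1+|y|)^{-d-1},\qquad1\le t\le2.
\end{equation}
For $l\in\Z$ let $x_l=\phi_{2^l}*x$. Interpolating between $p=2$ and $p=\infty$, we have
\begin{equation}\label{LP}
\sum_l\|x_l\|_p^p\lesssim\|x\|_p^p.
\end{equation}

\smallskip\noindent{\it Step 2: the maximal inequality.} The functions $F_l(t)=(k^j)_{2^lt}*x_l$, $1\le t\le2$, are selfadjoint. By \eqref{kj}, both $(k^j)_t$ and $\lambda^{-1}\partial_t(k^j)_t$ have the form
$$\lambda^{-\frac{d+1}2-\alpha}\sum_\pm e^{\pm2\pi it|y|}a^\pm(y/\lambda,t)\qquad(1\le t\le2),$$
with amplitudes as in Theorem \ref{osc}, uniformly in $j$. Dilate by $\lambda$, apply that theorem with $\M=\T^d_\theta$, and transfer by Lemma \ref{transfer} i). Since $\frac{d-1}2-\frac dp+\gamma(p)=\alpha_d(p)$, we obtain
\begin{equation}\label{lp}
\lambda\int_1^2\big(\|F_l(t)\|_p^p+\lambda^{-p}\|F_l'(t)\|_p^p\big)dt\lesssim\lambda^{p(\alpha_d(p)-\alpha+\e)}\|x_l\|_p^p.
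\end{equation}

Divide $[1,2]$ into intervals $I$ of length $1/\lambda$. For $t\in I$, the fundamental theorem of calculus gives
$$\pm F_l(t)\le a_{l,I}:=\lambda\int_I|F_l|+\int_I|F_l'|.$$
The operator $a=(\sum_{l,I}a_{l,I}^p)^{1/p}$ dominates every $a_{l,I}$, because the $p$-th root is operator monotone. By H\"older's inequality, \eqref{lp} and \eqref{LP},
$$\|a\|_p^p=\sum_{l,I}\|a_{l,I}\|_p^p\lesssim\lambda^{p(\alpha_d(p)-\alpha+\e)}\|x\|_p^p.$$
For $R=2^lt$, the difference $(k^j)_R*x-F_l(t)$ is controlled by \eqref{error} and Lemma \ref{transfer} ii). The same lemma applies to $k^0$. So there are $\e'>0$ and positive operators $a_j$, $j\ge0$, such that
$$\pm(k^j)_R*x\le a_j\quad(R>0),\qquad\|a_j\|_p\lesssim2^{-\e'j}\|x\|_p.$$
In particular $\sum_j(k^j)_R*x$ converges in $L_p$. Its sum is $B_R^\alpha[x]$, because $\sum_j\widehat{k^j}$ converges pointwise to the continuous function $\hat k$. Thus $\pm B_R^\alpha[x]\le\sum_ja_j$, which proves i).

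\smallskip\noindent{\it Step 3: mean convergence.} For $p\ge2$, part i) bounds $B_R^\alpha$ on $L_p$ uniformly in $R$. The case $p<2$ follows by duality, since $\alpha_d(p)=\alpha_d(p')$. The convergence is clear for polynomials, which are dense. This proves ii).

\smallskip\noindent{\it Step 4: necessity.} We reduce to the commutative torus; transference of this kind is used by Ricard \cite{Ric}. By the theorem of Hardy and Littlewood on simultaneous approximation \cite{HL}, there are positive integers $N_i$ such that $N_i^2\theta_{kj}\to0$ modulo $1$ for all $k,j$. For a trigonometric polynomial $g$ on $\T^d$ let
$$g_i=\sum_n\hat g(n)U^{N_in}.$$
The unitaries $U_1^{N_i},\dots,U_d^{N_i}$ satisfy the commutation relations with matrix $N_i^2\theta$. Hence every moment of $g_i^*g_i$ converges to the corresponding moment of $|g|^2$. As the $g_i$ are uniformly bounded, $\|g_i\|_p\to\|g\|_p$.

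Now $B_{N_iR}^\alpha[g_i]=(B_R^\alpha[g])_i$. So a uniform bound on $L_p(\T^d_\theta)$ implies one on $L_p(\T^d)$, and therefore $(1-|\xi|^2)_+^\alpha$ is a multiplier of $L_p(\R^d)$ \cite[Chapter VII, \S3]{SW}. Its kernel $k$ must then belong to $L_{\min(p,p')}(\R^d)$. This is Herz's condition $\alpha>d|\frac12-\frac1p|-\frac12$; see \cite[Chapter VII, \S4]{SW} and \cite[Chapter IX, \S2]{St}.
\end{proof}

\begin{rk}
The proof of i) and ii) applies to $\mathbb M_N\otimes\T^d_\theta$ with constants independent of $N$; the Poisson maximal inequality is then provided by \cite{JX}. So under the hypothesis of ii) the means $B_R^\alpha$ are uniformly completely bounded on $L_p(\T^d_\theta)$. By \cite[Theorem 7.3 and Remark 7.4]{CXY}, the Schur multipliers with symbols $(1-|n-n'|^2/R^2)_+^\alpha$ are then uniformly bounded on the Schatten class $S_p(\ell_2(\Z^d))$.
\end{rk}

\begin{pb}
Does Theorem \ref{main} i) hold for $2<p<p_d$ under the sole condition $\alpha>\max\{0,\,d(\frac12-\frac1p)-\frac12\}$?
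\end{pb}

\end{document}
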